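\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Natural boundaries for self-similar sets]{Natural boundaries for the fractal zeta functions of self-similar sets}
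\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex dimensions of a compact set are the poles of its distance zeta function. We determine how far to the left of the Minkowski dimension $D$ a meromorphic continuation of this function can be guaranteed for self-similar sets with the open set condition. It always exists in some half-plane $\re s>D-\delta$, and this yields the conjectured characterization of Minkowski measurability by the principal complex dimensions. In general it goes no further: for all $0<\beta<D<d$ there are lattice and non-lattice self-similar sets of dimension $D$ in $\R^d$ for which the line $\re s=\beta$ is a natural boundary. Natural boundaries also occur for familiar sets. For the Koch curves in an explicit parameter region around the classical one, the zeta function is meromorphic in the plane in the lattice case, and it has the imaginary axis as a natural boundary in every non-lattice case.
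\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F\subset\R^d$ be a compact set of Minkowski dimension $D<d$, and let $F(r)$ be its closed $r$-neighbourhood. The \emph{distance zeta function} and the \emph{tube zeta function} of $F$ are defined for $\re s>D$ by
\begin{equation}\label{eq:zeta}
\zeta_F(s):=\int_{F(1)}\dist(x,F)^{s-d}\,dx,
\qquad
\tz_F(s):=\int_0^1 r^{s-d-1}\cL^d(F(r))\,dr .
\end{equation}
They are studied by Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ17} as higher-dimensional versions of the geometric zeta function of a fractal string \cite{LvF13}. The poles of a meromorphic continuation are called \emph{complex dimensions} of $F$, and those on the line $\re s=D$ are called \emph{principal}. Under growth conditions, the volume $\cL^d(F(r))$ is a sum of residues over the complex dimensions, up to an error which depends on how far the continuation reaches. The exact versions of these fractal tube formulas require a continuation to all of $\C$.

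Self-similar sets with the open set condition are the model class for this theory. If the pieces of such a set are disjoint, then $\tz_F$ is an entire function divided by $1-\sum_i r_i^s$, where the $r_i$ are the contraction ratios. Meromorphy in $\C$ is also known for self-similar strings \cite{LvF13}, for self-similar tilings and sprays with suitable generators \cite{LP10,LPW11,LRZ17}, and for particular sets such as the Sierpi\'nski gasket and carpet \cite{LRZ17}. For the classical Koch curve, Lapidus and Pearse \cite{LP06} found an exact inner tube formula with exponents in two vertical arithmetic progressions. Hoffer \cite{Ho25} obtained a continuation to a half-plane for generalized von Koch snowflakes. To extend these results to arbitrary self-similar sets with the open set condition has been an open problem, see \cite[Section~6.2]{LRZ17}. In particular, it is conjectured in \cite[Remark~3.38(b)]{La18} that, under suitable hypotheses, such a set is Minkowski measurable if and only if $D$ is its only principal complex dimension.

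The aim of this paper is to settle the continuation problem. The conjecture on the principal complex dimensions holds without further hypotheses. Continuation to $\C$, on the other hand, fails in general, and the obstruction can be placed on any vertical line strictly between $0$ and $D$. It fails already for two similarities: every non-lattice Koch curve in a large region around the classical one has the imaginary axis as a natural boundary. Sets whose zeta function has a natural boundary are called \emph{hyperfractal} in \cite{LRZ17}. The examples given there, like the sets with prescribed singularities in \cite{LRZ19}, are assembled from infinitely many different Cantor sets or strings. To our knowledge, no self-similar example was known.

Our starting point is the method by which Rataj, Winter and Z\"ahle \cite{RWZ25} obtain mean Minkowski contents of random code tree fractals, and which goes back to Lalley \cite{La88} and Gatzouras \cite{Ga00}. The parallel volume satisfies a renewal equation whose remainder is carried by the boundary codes, and there are few such codes because they have to avoid a fixed word. In \cite{RWZ25} this is used to bound the remainder. We show that the same remainder decides the continuation problem, and we study its oscillations. For the Koch curves it is quasi-periodic in $\ln r$. It is classical that a dense set of frequencies produces a natural boundary, cf.\ \cite{He22}, and the main work is to prove that the frequencies which really occur are dense.

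Section~\ref{sec:prelim} provides two tools, one on Laplace transforms and one on heights. The remainder and the functional equation are introduced in Section~\ref{sec:overlap}. In Section~\ref{sec:examples} we describe the Koch curves and a family of grids with two interlocking pieces. The results are stated in Section~\ref{sec:main}, see Theorems~\ref{thm:koch}, \ref{thm:range} and \ref{thm:general}, and they are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Natural boundaries}
Let $f$ be meromorphic in the half-plane $\re s>\beta$. The line $\re s=\beta$ is a \emph{natural boundary} of $f$ if $f$ has no meromorphic continuation to any disc centred on this line. If it is not a natural boundary, then $f$ extends holomorphically across some segment of the line, because poles are isolated. Integration by parts in \eqref{eq:zeta} gives
\begin{equation}\label{eq:twozetas}
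\zeta_F(s)=\cL^d(F(1))+(d-s)\,\tz_F(s).
\end{equation}
Hence $\zeta_F$ and $\tz_F$ have the same domains of meromorphy and the same poles. We state the results for $\zeta_F$ and work with $\tz_F$.

\subsection*{Laplace transforms}
For a bounded measurable function $\varphi$ on $[0,\infty)$, extended by zero to $\R$, we put
\[
\Lambda\varphi(z):=\int_0^\infty e^{-zt}\varphi(t)\,dt,\qquad \re z>0 .
\]
If $\Phi$ is a continuous function on $\R^2$ with period $L_1$ in the first and period $L_2$ in the second variable, we write, for $k,l\in\Z$,
\begin{gather*}
\alpha_k:=2\pi k/L_1,\qquad \alpha'_l:=2\pi l/L_2,\qquad \omega_{kl}:=\alpha_k+\alpha'_l,\\
\widehat\Phi(k,l):=\frac1{L_1L_2}\int_0^{L_1}\!\!\int_0^{L_2}\Phi(t_1,t_2)\,e^{-\ii(\alpha_kt_1+\alpha'_lt_2)}\,dt_2\,dt_1 .
\end{gather*}
Both parts of the next lemma are standard. Part (b) is a simple continuous version of the method of right limits of Breuer and Simon \cite{BS11}.

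\begin{lem}\label{lem:laplace}
Let $I\subset\R$ be a nonempty bounded open interval, and suppose that $\Lambda\varphi$ extends holomorphically across $\ii I$.
\begin{itemize}
\item[(a)] If $\varphi(t)=\Phi(t,t)$ for $t\ge0$, with $\Phi$ as above and $L_1/L_2\notin\Q$, then $\widehat\Phi(k,l)=0$ whenever $\omega_{kl}\in I$.
\item[(b)] If $t_j\to\infty$ and $\varphi(t_j+\cdot)$ converges weak$^*$ in $L^\infty(\R)$ to an integrable function $\varphi_*$, then $\int\varphi_*(t)e^{-\ii\omega t}dt=0$ for all $\omega\in I$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The line $t\mapsto(t,t)$ is equidistributed in the period torus, so $\varphi(t)e^{-\ii\omega_{kl}t}$ has the Ces\`aro mean $\widehat\Phi(k,l)$. This is also its Abel mean, which equals $\lim_{x\downarrow0}x\,\Lambda\varphi(x+\ii\omega_{kl})=0$.

(b) Let $\chi\in C_c^\infty(I)$ and $\widehat\chi(t):=\int\chi(\omega)e^{-\ii\omega t}d\omega$. For $x>0$, Fubini's theorem gives
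\[
\int\Lambda\varphi(x+\ii\omega)\chi(\omega)e^{\ii\omega t_j}\,d\omega=\int\varphi(t)e^{-xt}\,\widehat\chi(t-t_j)\,dt .
\]
Let first $x\downarrow0$ and then $j\to\infty$. The left side tends to $0$ by the Riemann--Lebesgue lemma, and the right side tends to $\int\varphi_*\widehat\chi$. Since $\chi$ was arbitrary, the assertion follows.
\end{proof}

In both applications the contradiction will come from the following fact.
\begin{itemize}
\item[(F)] If $\mu\neq0$ is a positive measure on $\R$ with $\int e^{c|t|}\mu(dt)<\infty$ for some $c>0$, then its Fourier transform does not vanish on any interval.
\end{itemize}
Indeed, the transform is real analytic, and it is positive at $0$.

\subsection*{Heights}
Fix $P,Q\in(0,1)$ and let $g\geq1$. We say that a real number has \emph{size at most $g$} if it is the value at $(P,Q)$ of a polynomial with integer coefficients, of total degree at most $g$, whose coefficients have absolute values with sum at most $e^g$. A product of two numbers of sizes at most $g$ and $g'$ has size at most $g+g'$.

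\begin{lem}\label{lem:height}
Let $\ln P/\ln Q\notin\Q$ and $C_0>0$. There is a constant $C$ with the following property. If $a,a'>0$ have size at most $g$, $|\ln(a/a')|\le C_0$, and $a/a'=P^nQ^m$ with $n,m\in\Z$, then $|n|\le Cg$.
\end{lem}

\begin{proof}
If $\Q(P,Q)$ is a number field, let $h$ be the logarithmic Weil height. Otherwise this field is a function field of one variable over $\Q$ or over $\Q(Q)$, and we let $h(x)$ be the degree of the pole divisor of $x$. In both cases $h(xy)\le h(x)+h(y)$ and $h(1/x)=h(x)$, and a nonzero number of size at most $g$ has height at most $g(1+h(P)+h(Q))$, see \cite[Sections~1.4 and~1.5]{BG06}. Thus
\begin{equation}\label{eq:height}
h(P^nQ^m)\le 2g\,(1+h(P)+h(Q)).
\end{equation}

In the number field case, $P$ and $Q$ are multiplicatively independent $S$-units for a finite set $S$ of places. By Dirichlet's unit theorem, the logarithmic embedding of the $S$-units has finite kernel and discrete image. Hence the images of $P$ and $Q$ are linearly independent over $\R$. The height of an $S$-unit is a norm of its image, so $h(P^nQ^m)\ge c(|n|+|m|)$ with $c>0$, and \eqref{eq:height} gives the assertion.

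In the function field case, choose a place at which $P$ or $Q$ has a pole. The order at this place satisfies $|n\ord P+m\ord Q|\le h(P^nQ^m)$. We also have $|n\ln P+m\ln Q|\le C_0$. These two linear forms in $(n,m)$ are independent, because the first is nonzero with integer coefficients and $\ln P/\ln Q\notin\Q$. Again \eqref{eq:height} gives the assertion.
\end{proof}

\section{Self-similar sets and their overlap function}\label{sec:overlap}

Let $f_1,\dots,f_N$, $N\ge2$, be similarities of $\R^d$ with ratios $r_i\in(0,1)$, and let $F$ be the nonempty compact set with $F=\bigcup_if_i(F)$. For a finite word $\sigma=\sigma_1\dots\sigma_n$ we write $f_\sigma:=f_{\sigma_1}\circ\dots\circ f_{\sigma_n}$, $r_\sigma:=r_{\sigma_1}\cdots r_{\sigma_n}$ and $F_\sigma:=f_\sigma(F)$. The system is \emph{lattice} if the numbers $\ln r_i$ generate a discrete subgroup of $\R$, and \emph{non-lattice} otherwise.

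We always assume the \emph{open set condition} (OSC): there is a nonempty bounded open set $O$ whose images $f_i(O)$ are pairwise disjoint subsets of $O$. Then $F\subset\overline O$, and by Schief's theorem \cite{Sc94} the set $O$ can be chosen to meet $F$. The Minkowski dimension $D$ of $F$ is the solution of $\sum_ir_i^D=1$, and we assume that $D<d$. Put $V(r):=\cL^d(F(r))$. The function
\[
W(t):=e^{(d-D)t}\,V(e^{-t}),\qquad t\ge0,
\]
lies between two positive constants, and $F$ is called \emph{Minkowski measurable} if $W(t)$ converges as $t\to\infty$.

By \cite[Theorem~2.3]{Ga00}, $W$ converges in the non-lattice case. In the lattice case it converges along every arithmetic progression whose step is the lattice constant. Kneser's inequality $V(\lambda r)\le\lambda^dV(r)$, $\lambda\ge1$, see \cite{Kn51}, shows that $\ln W$ is Lipschitz, so this convergence is uniform in the starting point. Hence in both cases
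\begin{equation}\label{eq:gatz}
W(t)-G(t)\to0\quad(t\to\infty)
\end{equation}
for some positive, continuous and periodic function $G$.

\begin{defn}
The \emph{overlap function} of the system is
\[
R(r):=\sum_{i=1}^N\cL^d(F_i(r))-\cL^d(F(r))\ge0,\qquad r>0,
\]
and its \emph{overlap zeta function} is $Z(s):=\int_0^1r^{s-d-1}R(r)\,dr$.
\end{defn}

For small $r$, the function $-R$ is the remainder $R_d$ of \cite{RWZ25} in the deterministic case. By scaling we have the renewal equation
\[
V(r)=\sum_{i=1}^Nr_i^dV(r/r_i)-R(r).
\]
Multiplying by $r^{s-d-1}$ and integrating over $(0,1)$ we obtain, for $\re s>D$,
\begin{equation}\label{eq:functional}
\Big(1-\sum_{i=1}^Nr_i^s\Big)\tz_F(s)=\sum_{i=1}^Nr_i^s\int_1^{1/r_i}r^{s-d-1}V(r)\,dr-Z(s).
\end{equation}
The sum on the right is entire. Therefore $\zeta_F$ continues meromorphically to a domain if and only if $Z$ does.

\section{Examples}\label{sec:examples}

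In each of the following two families exactly two of the pieces $F_i$ meet. In the first they share a single point, near which they are invariant under two different dilations. In the second they interlock at all scales, in a way that can be prescribed scale by scale.

\begin{ex}[Koch curves]\label{ex:koch}
Identify $\R^2$ with $\C$. Let $\xi\in\C$ and suppose that
\begin{equation}\label{eq:xi}
\im\xi>0\quad\text{and}\quad p^2+q^2<1,\qquad\text{where } p:=|\xi|,\ q:=|1-\xi| .
\end{equation}
The \emph{Koch curve} $F=F^\xi$ is the attractor of
\[
f_1(z):=\xi\bar z,\qquad f_2(z):=\xi+(1-\xi)\bar z,
\]
cf.\ \cite{LP10}. The classical curve corresponds to $p=q=1/\sqrt3$.

Put $P:=p^2$ and $Q:=q^2$, and let $T$ be the triangle with vertices $0,1,\xi$. The triangles $f_1(T)$ and $f_2(T)$ have vertices $0,\xi,P$ and $\xi,1,1-Q$. They lie in $T$ and meet only at $\xi$, so OSC holds with $O=\Int T$. Between them lies the open triangle $\Delta$ with base $(P,1-Q)$ and apex $\xi$. Both legs of $\Delta$ have length $pq$, and its base angle $\psi\in(0,\pi/2)$ is given by
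\[
\kappa:=\cos\psi=\frac{1-p^2-q^2}{2pq}.
\]
The unit vectors $e_1:=(P-\xi)/(pq)$ and $e_2:=(1-Q-\xi)/(pq)$ point along the legs and enclose the angle $\pi-2\psi$. All the triangles $f_\sigma(\Delta)$ are disjoint from $F$.

The set $K:=F\cap\R$ is the Cantor set generated by $f_{11}(x)=Px$ and $f_{22}(x)=1-Q+Qx$. Its mirror image $K':=1-K$ is obtained by exchanging $P$ and $Q$. Every gap of $K$ is the base of one of the triangles $f_\sigma(\Delta)$. The legs of $\Delta$ are the segments $f_{12}([0,1])$ and $f_{21}([0,1])$, and $F$ meets them in the sets
\begin{equation}\label{eq:walls}
A_1:=\xi+pq\,K'e_1\subset F_1\qquad\text{and}\qquad A_2:=\xi+pq\,Ke_2\subset F_2 .
\end{equation}
Consequently, every gap of $A_1$ or $A_2$ is the base of an open isosceles triangle with base angle $\psi$ which is disjoint from $F$ and lies on the side of the leg opposite to $\Delta$.
\end{ex}

\begin{ex}[Interlocking grids]\label{ex:grid}
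Let $M\ge3$ be an integer, $b\ge10M$ and $\eta\in(0,1]$, and let $(m_k)_{k\ge1}$ be a sequence in $\{1,M-1\}$. For $n\ge0$ put
\[
x_n:=\sum_{k=1}^\infty10\,m_{n+k}\,b^{-k}\in(0,1),\qquad\text{so that}\qquad bx_n=10m_{n+1}+x_{n+1}.
\]
Write $\one:=(1,\dots,1)\in\R^d$. The system consists of the $M^d$ \emph{grid maps}
\[
y\mapsto(y+10v)/b,\qquad v\in\{0,\dots,M-1\}^d,
\]
and the three \emph{special maps}
\[
y\mapsto(y+4\cdot\one)/b,\qquad y\mapsto(y+(4+x_0)\one)/b,\qquad f_*:y\mapsto(\eta y+7\cdot\one)/b .
\]
All of them map the cube $U:=[0,1]^d$ into itself. The cubes $bf_i(U)$ have mutual distances at least $1$, except for the cubes of the first two special maps.

We compare $F$ with $F+x_n\one$ digit by digit, as is usual for translates of Cantor sets, cf.\ \cite{KP91}. The cubes $bf_i(U)$ lie in $10\Z^d+[0,1]^d$ or in $[4,8]^d$, according to whether $f_i$ is a grid map or a special map. The cubes $b(f_j(U)+x_n\one)$ lie in $10\Z^d+[0,2]^d$ or in $10m_{n+1}\one+[4,9]^d$, respectively. This shows:
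\begin{itemize}
\item[(S)] The cubes $bf_i(U)$ and $b(f_j(U)+x_n\one)$ have distance at least $1$, unless $f_i$ and $f_j$ are grid maps with vectors $v$ and $v-m_{n+1}\one$. There are exactly $c_{n+1}:=(M-m_{n+1})^d\ge1$ such pairs, and for each of them $f_j(y)+x_n\one=f_i(y+x_{n+1}\one)$.
\end{itemize}

We claim that OSC holds with $O:=\bigcup_\sigma f_\sigma f_*(\Int U)$, where $\sigma$ runs through all finite words, including the empty one. Clearly $f_i(O)\subset O\subset U$, so it suffices to show that $O\cap(O+x_n\one)=\emptyset$ for all $n$. Otherwise choose $\sigma,\tau,n$ such that $f_\sigma f_*(U)$ meets $f_\tau f_*(U)+x_n\one$, with $\sigma$ as short as possible. By (S), both words are nonempty and begin with one of the exceptional pairs of grid maps. Deleting these letters and replacing $n$ by $n+1$ contradicts the choice of $\sigma$.

Next put $J_n(r):=\cL^d\big(F(r)\cap(F(r)+x_n\one)\big)$. For $0<r<1/2$ the separation properties above give
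\[
R(r/b)=b^{-d}J_0(r)\qquad\text{and}\qquad J_n(r/b)=c_{n+1}b^{-d}J_{n+1}(r).
\]
By (S) we also have $\dist(F,F+x_n\one)\le b^{-1}\dist(F,F+x_{n+1}\one)$. These distances are bounded, so they all vanish. Hence $J_n(r)$ lies between the volume of a ball of radius $r$ and $2^d$. It follows that
\begin{equation}\label{eq:gridR}
R(r)\asymp c_1\cdots c_n\,b^{-nd}\qquad\text{for }\tfrac12b^{-n-2}\le r<\tfrac12b^{-n-1},
\end{equation}
with implied constants independent of $n\ge0$ and $r$.
\end{ex}

\section{Boundary codes and statement of the main results}\label{sec:main}

We return to an arbitrary system with OSC. For $0<r<1$ let $\Sigma(r)$ be the set of words $\sigma$ with $r_\sigma\le r<r_{\sigma^-}$, where $\sigma^-$ is $\sigma$ without its last letter. The \emph{boundary codes} are the elements of
\[
\Sigma_b(r):=\{\sigma\in\Sigma(r):\ \dist(F_\sigma,F_j)\le2r\text{ for some }j\ne\sigma_1\}.
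\]
The following estimate is the deterministic volume case of \cite[Lemmas~6.1 and~6.3]{RWZ25}, see also \cite{La88,Ga00}. We include the short proof.

\begin{prop}\label{prop:boundary}
There are $\delta>0$ and $C>0$ such that $R(r)\le Cr^{d-D+\delta}$ for $0<r\le1$.
\end{prop}

\begin{proof}
It suffices to consider small $r$. A point which lies in two of the sets $F_i(r)$ lies in $F_\sigma(r)$ for some boundary code $\sigma$. Hence $R(r)\le C_1r^d\,\#\Sigma_b(r)$.

Choose $O$ meeting $F$, and a word $\tau$ of length $l\geq1$ with $F_\tau\subset O$. Put $a:=\dist(F_\tau,O^c)>0$. Suppose that $\sigma=\sigma'\tau\sigma''$ with $\sigma'$ nonempty. For $j\ne\sigma_1$ the set $F_j$ is disjoint from $f_{\sigma'}(O)$, so $\dist(F_\sigma,F_j)\ge ar_{\sigma'}$. Let $n$ be the largest integer with $r_{\min}^{1+nl}>\max\{1,2/a\}\,r$, where $r_{\min}:=\min_ir_i$. Then every boundary code has more than $1+nl$ letters, and none of the $n$ consecutive blocks of length $l$ following its first letter equals $\tau$. The cylinders of the words in $\Sigma(r)$ are disjoint. Computing their mass for the Bernoulli measure with weights $r_i^D$, we get
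\[
(r_{\min}r)^D\,\#\Sigma_b(r)\le\sum_{\sigma\in\Sigma_b(r)}r_\sigma^D\le(1-r_\tau^D)^n\le C_2r^\delta
\]
for some $\delta>0$.
\end{proof}

Our first result is a dichotomy for the curves of Example~\ref{ex:koch}.

\begin{thm}\label{thm:koch}
Let $\xi$ satisfy \eqref{eq:xi} and
\begin{equation}\label{eq:balanced}
\max\{p,q\}^2+(p-q)^2\le1 .
\end{equation}
Then the following holds for the Koch curve $F=F^\xi$.
\begin{itemize}
\item[(I)] If $\ln p/\ln q\in\Q$, then $\zeta_F$ continues meromorphically to $\C$.
\item[(II)] If $\ln p/\ln q\notin\Q$, then $\zeta_F$ continues meromorphically to $\re s>0$, and the imaginary axis is a natural boundary.
\end{itemize}
\end{thm}

\begin{rem}
Condition \eqref{eq:balanced} follows from \eqref{eq:xi} whenever $1/2\le p/q\le2$. Case (I) occurs only on countably many curves in the $\xi$-plane, so almost every Koch curve in this region is hyperfractal. An explicit instance is $\xi=(2+\ii)/5$, for which $p^2=1/5$ and $q^2=2/5$. The condition is used only in Lemma~\ref{lem:discs}. We have not treated the more asymmetric curves which violate it.
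\end{rem}

The second result shows that every position strictly between $0$ and $D$ is possible for a natural boundary.

\begin{thm}\label{thm:range}
Let $d\ge1$ and $0<\beta<D<d$. There is a self-similar set $F\subset\R^d$ of dimension $D$, generated by homotheties satisfying OSC, such that $\zeta_F$ continues meromorphically to $\re s>\beta$ and has the line $\re s=\beta$ as a natural boundary. The system can be chosen to be lattice, and it can be chosen to be non-lattice.
\end{thm}

\begin{rem}
For $d=1$ let $\ell_j$ be the lengths of the gaps of $F\subset[0,1]$, and let $\zeta_{\ell}(s):=\sum_j\ell_j^s$ be the geometric zeta function of this fractal string. Then $\zeta_F(s)=(2^{1-s}\zeta_\ell(s)+2)/s$. The Dirichlet eigenvalues $\lambda_k$ of the union of the gaps satisfy $\sum_k\lambda_k^{-s/2}=\pi^{-s}\zeta(s)\zeta_\ell(s)$, with the Riemann zeta function $\zeta$. So the geometric and the spectral zeta function have the natural boundary $\re s=\beta$ as well. This does not conflict with the theory of self-similar strings in \cite{LvF13}, where the open set is an interval.
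\end{rem}

The value $\beta=D$ cannot occur. This is a direct consequence of Proposition~\ref{prop:boundary}, and it is all that is needed for the conjecture in \cite[Remark~3.38(b)]{La18}.

\begin{thm}\label{thm:general}
Let $F\subset\R^d$ be a self-similar set with OSC and $D<d$.
\begin{itemize}
\item[(I)] For some $\delta>0$, $\zeta_F$ continues meromorphically to $\re s>D-\delta$. Every pole in this half-plane solves $\sum_ir_i^s=1$, and $D$ is a simple pole.
\item[(II)] $F$ is Minkowski measurable if and only if $D$ is the only pole of $\zeta_F$ on the line $\re s=D$.
\end{itemize}
\end{thm}

By Theorem~\ref{thm:range}, $\delta$ has no positive lower bound in terms of $d$ and $D$. Note that (II) does not assert that a lattice system always produces nonreal poles on the line $\re s=D$.

\section{Proofs}\label{sec:proofs}

We begin with the Koch curves and use the notation of Example~\ref{ex:koch}. Extend the two Cantor sets to the closed sets
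\[
X:=\bigcup_{n\ge0}Q^{-n}K'\qquad\text{and}\qquad Y:=\bigcup_{n\ge0}P^{-n}K .
\]
Then $QX=X$, $PY=Y$, $X\cap[0,1]=K'$ and $Y\cap[0,1]=K$. With $B(z,r)$ denoting the closed disc, define
\[
\Phi(t_1,t_2):=\cL^2\big(\{z:\ B(z,1)\text{ meets both }e^{t_1}Xe_1\text{ and }e^{t_2}Ye_2\}\big).
\]
This function has the periods $L_1:=|\ln Q|$ and $L_2:=|\ln P|$. It is continuous by dominated convergence, since the centres $z$ stay in a fixed bounded set and positive level sets of distance functions are Lebesgue null.

We need two lemmas, whose proofs are postponed. The first reduces the overlap function to $\Phi$.

\begin{lem}\label{lem:discs}
Under condition \eqref{eq:balanced}, $R(r)=r^2\,\Phi(t,t)$ for $r=pq\,e^{-t}$ and all sufficiently large $t$.
\end{lem}

The second describes the Fourier coefficients of $\Phi$. Let $\mathcal G$ be the set of gaps of $K'$ in $[Q,1]$ and $\mathcal G'$ the set of gaps of $K$ in $[P,1]$. They represent the gaps of $X$ and of $Y$ modulo the dilations. For a gap $\gamma=(a_1,a_2)$ put
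\[
\theta_\gamma:=\tfrac12\ln(a_1a_2),\qquad \ell_\gamma:=\tfrac12\ln(a_2/a_1).
\]
These are its midpoint and half its length in logarithmic scale. The numbers $\theta_\gamma$ are bounded and the numbers $\ell_\gamma$ are summable.

\begin{lem}\label{lem:fourier}
There are a constant $C$ and real numbers $m_{\gamma\gamma'}$, $y_{\gamma\gamma'}$, for $\gamma\in\mathcal G$ and $\gamma'\in\mathcal G'$, with $0<m_{\gamma\gamma'}\le C\ell_\gamma\ell_{\gamma'}$ and $|y_{\gamma\gamma'}|\le C$, such that
\[
S(k,l):=\sum_{\gamma,\gamma'}m_{\gamma\gamma'}\,e^{\ii\alpha_k(\theta_\gamma-\theta_{\gamma'})}\,e^{\ii\omega_{kl}y_{\gamma\gamma'}}
\]
satisfies
\[
S(k,l)-\tfrac14L_1L_2\,(\alpha_k\alpha'_l)^2\,\widehat\Phi(k,l)\to0
\]
as $|k|,|l|\to\infty$ with $\omega_{kl}$ bounded.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:koch}]
Put $\varphi(t):=\Phi(t,t)$ for $t\ge0$. By Lemma~\ref{lem:discs}, the difference $Z(s)-(pq)^s\Lambda\varphi(s)$ is entire. In view of \eqref{eq:functional} it suffices to prove the assertions for $\Lambda\varphi$. This function is holomorphic for $\re s>0$, because $\varphi$ is bounded. In case (I), $\varphi$ has a period $L>0$, and
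\[
\Lambda\varphi(s)=(1-e^{-sL})^{-1}\int_0^Le^{-st}\varphi(t)\,dt
\]
is meromorphic in $\C$.

In case (II) the ratio $L_1/L_2$ is irrational. Suppose that $\Lambda\varphi$ extends holomorphically across $\ii I$ for a nonempty bounded open interval $I$. By Lemma~\ref{lem:laplace}(a), $\widehat\Phi(k,l)=0$ whenever $\omega_{kl}\in I$. Fix $\chi\in C_c^\infty(I)$ and consider
\[
a_k:=\sum_{l\in\Z}\chi(\omega_{kl})\,S(k,l).
\]
The number of indices $l$ with $\omega_{kl}\in I$ is bounded, and these indices tend to $-\infty$ as $k\to\infty$. Hence Lemma~\ref{lem:fourier} shows that
\begin{equation}\label{eq:ak}
a_k\to0\qquad(k\to\infty).
\end{equation}

Put $\check\chi(t):=\int\chi(\omega)e^{\ii\omega t}d\omega$. For $y\in\R$, Poisson summation gives
\[
\sum_{l\in\Z}\chi(\omega_{kl})e^{\ii\omega_{kl}y}=\frac{L_2}{2\pi}\sum_{n\in\Z}\check\chi(y+nL_2)\,e^{-\ii\alpha_knL_2}.
\]
Therefore
\begin{equation}\label{eq:poisson}
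a_k=\frac{L_2}{2\pi}\sum_{\gamma,\gamma',n}m_{\gamma\gamma'}\,\check\chi(y_{\gamma\gamma'}+nL_2)\,e^{\ii\alpha_k(\theta_\gamma-\theta_{\gamma'}-nL_2)},
\end{equation}
and the coefficients of this series are absolutely summable. Let $\gamma_0:=(Q,1-P)\in\mathcal G$ and $\gamma'_0:=(P,1-Q)\in\mathcal G'$, put $\rho:=\theta_{\gamma_0}-\theta_{\gamma_0'}$, and define
\[
\mathcal R:=\{(\gamma,\gamma',n):\ \theta_\gamma-\theta_{\gamma'}-\rho-nL_2\in L_1\Z\}.
\]
Since $L_1/L_2\notin\Q$, each pair $(\gamma,\gamma')$ occurs in $\mathcal R$ at most once. Moreover, $(\gamma_0,\gamma_0',0)\in\mathcal R$. Thus
\[
\mu:=\sum_{(\gamma,\gamma',n)\in\mathcal R}m_{\gamma\gamma'}\,\delta_{y_{\gamma\gamma'}+nL_2}
\]
is a finite positive measure on $\R$, and $\mu\ne0$.

The Ces\`aro mean of $e^{\ii\alpha_kx}$ over $k\geq1$ is $1$ for $x\in L_1\Z$ and $0$ otherwise. By \eqref{eq:poisson}, the Ces\`aro mean of $e^{-\ii\alpha_k\rho}a_k$ is therefore $\frac{L_2}{2\pi}\int\check\chi\,d\mu$. By \eqref{eq:ak} it is zero. As $\chi$ was arbitrary, we conclude that
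\begin{equation}\label{eq:gap}
\int e^{\ii\omega t}\,\mu(dt)=0\qquad\text{for all }\omega\in I .
\end{equation}

It remains to show that $\mu$ has an exponential moment. Say that a gap of $K$ or $K'$ has \emph{generation} $g$ if it is the image of $\gamma_0'$, respectively $\gamma_0$, under a composition of $g-1$ generating maps. By induction, its endpoints are integer polynomials in $P$ and $Q$ of degree at most $g$, whose coefficients have absolute values with sum at most $2g$. So they have size at most $g$, and $e^{2\theta_\gamma}$ has size at most $2g(\gamma)$, where $g(\gamma)$ is the generation of $\gamma$. For $(\gamma,\gamma',n)\in\mathcal R$ there is $m\in\Z$ with
\[
\frac{e^{2\theta_\gamma}\,e^{2\theta_{\gamma_0'}}}{e^{2\theta_{\gamma'}}\,e^{2\theta_{\gamma_0}}}=P^{-2n}Q^{-2m},
\]
and the logarithm of the left side is bounded. Lemma~\ref{lem:height} yields
\[
|n|\le C\,(g(\gamma)+g(\gamma')).
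\]
On the other hand, the gaps of generation $g$ have total length at most $(P+Q)^{g-1}$, and the gaps in $\mathcal G$ and $\mathcal G'$ stay away from $0$. Hence the sum of the weights $m_{\gamma\gamma'}$ with $g(\gamma)=g$ and $g(\gamma')=g'$ is at most $C'(P+Q)^{g+g'}$. Since $P+Q<1$ and the $y_{\gamma\gamma'}$ are bounded, $\int e^{c|t|}\mu(dt)<\infty$ for small $c>0$. Now \eqref{eq:gap} contradicts (F), and (II) follows.
\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:discs}]
Here $R(r)$ is the area of the set of centres $z$ for which $B:=B(z,r)$ meets both $F_1$ and $F_2$. We claim that, for small $r$, every such disc meets both of the sets $A_1$ and $A_2$ in \eqref{eq:walls}. The converse implication is trivial. Move the origin to $\xi$. A disc of radius $r$ which meets the two rays $[0,\infty)e_1$ and $[0,\infty)e_2$ lies within distance $Cr$ of the origin. For small $r$ we may therefore replace $A_1$ and $A_2$ by $pq\,Xe_1$ and $pq\,Ye_2$, and the lemma follows from the claim by scaling.

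To prove the claim we may assume $0\notin B$, since $0\in A_1\cap A_2$. The angles of $f_1(T)$, $\Delta$ and $f_2(T)$ at the origin are adjacent, in this order, and their sum is less than $\pi$. Hence a segment in $B$ from $F_1$ to $F_2$ meets both rays. In particular, $B\cap\R e_1=[a_1,a_2]\,e_1$ with $0<a_1\le a_2<pq$, if $r$ is small.

Suppose that $B$ misses $A_1$. Then this chord lies in a gap of $A_1$. Among the gaps of $K'$, the ratio of the endpoints is largest for $(Q,1-P)$, because every other gap in $[Q,1]$ is shorter and lies further to the right. Condition \eqref{eq:balanced} gives $p^2\le1-(p-q)^2=2pq(1+\kappa)$, that is, $p/q\le2+2\kappa$. Thus
\begin{equation}\label{eq:ratio}
\frac{a_2}{a_1}\le\frac{1-P}{Q}=1+2\kappa\,\frac pq\le(1+2\kappa)^2 .
\end{equation}
Put $x:=\langle z,e_1\rangle=(a_1+a_2)/2$ and $y:=\langle z,e_2\rangle$. The power of the origin with respect to $\partial B$ is $a_1a_2$. The chord of $B$ on the second ray therefore has midpoint $y$ and endpoints with product $a_1a_2$, so $y\ge\sqrt{a_1a_2}$. The signed distance of $z$ from $\R e_1$, counted positively on the side of $e_2$, is $H=(y+x\cos2\psi)/\sin2\psi$. Using \eqref{eq:ratio} we get
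\[
H\tan\psi=x-\frac{x-y}{2\kappa^2}\ge x-\frac{(\sqrt{a_2}-\sqrt{a_1})^2}{4\kappa^2}\ge x-a_1=\frac{a_2-a_1}2 .
\]
So the cap of $B$ on the other side of $\R e_1$ meets its chord at an angle of at most $\psi$. The cap is then contained in the isosceles triangle with base angle $\psi$ over the chord. Since the chord lies strictly inside a gap of $A_1$, this triangle is disjoint from $F$ by Example~\ref{ex:koch}. But $F_1$ lies in the closed half-plane on that side of $\R e_1$. Hence $B$ misses $F_1$, a contradiction. The argument for $A_2$ is the same, with $p$ and $q$ exchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
The centres with $|z|\le1$ contribute the constant $\pi$ to $\Phi$. For $|z|>1$ put $v:=(|z|^2-1)^{1/2}$ and $w:=z/v$. The map $z\mapsto w$ is a radial bijection of the exterior of the unit disc, with
\[
v=(|w|^2-1)^{-1/2}\qquad\text{and}\qquad dz=v^4\,dw .
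\]
For $a>0$, the disc $B(z,1)$ contains $ae_j$ if and only if $\langle w,e_j\rangle\ge\cosh(\ln a-\ln v)$. The discs which avoid the origin and meet both rays are therefore parametrized by $u,u'\ge0$ through
\[
\langle w,e_1\rangle=\cosh u,\qquad\langle w,e_2\rangle=\cosh u',
\]
and their chords on the rays are $[ve^{-u},ve^u]\,e_1$ and $[ve^{-u'},ve^{u'}]\,e_2$. These equations force $|w|>1$, so $v=v(u,u')$ is smooth and positive on $[0,\infty)^2$. For $\omega\in\R$ let
\[
\Psi_\omega(u,u'):=\frac{\sinh u\,\sinh u'}{\sin2\psi}\;v(u,u')^{4-\ii\omega}.
\]
Then $dz=\Psi_0\,du\,du'$. Writing $\ln X$ and $\ln Y$ for the sets of logarithms of the positive elements, we see that $\Phi(t_1,t_2)-\pi$ is the integral of $\Psi_0$ over the set of all $(u,u')$ with
\[
\dist(\ln v-t_1,\ln X)\le u\qquad\text{and}\qquad\dist(\ln v-t_2,\ln Y)\le u' .
\]

Modulo $L_1$, the points $\theta$ with $\dist(\theta,\ln X)>u$ form the intervals $|\theta-\theta_\gamma|<\ell_\gamma-u$, $\gamma\in\mathcal G$. Hence, for $k\ne0$,
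\begin{multline*}
\int_0^{L_1}\mathbf 1\{\dist(\ln v-t_1,\ln X)\le u\}\,e^{-\ii\alpha_kt_1}\,dt_1\\
=-\frac{2v^{-\ii\alpha_k}}{\alpha_k}\sum_{\gamma:\,\ell_\gamma>u}e^{\ii\alpha_k\theta_\gamma}\sin\big(\alpha_k(\ell_\gamma-u)\big),
\end{multline*}
and there is an analogous formula for $Y$. Let $k,l\ne0$ and abbreviate $\alpha:=\alpha_k$, $\alpha':=\alpha_l'$ and $\omega:=\omega_{kl}$. By Fubini's theorem,
\begin{equation}\label{eq:coeff}
\tfrac14L_1L_2(\alpha\alpha')^2\,\widehat\Phi(k,l)=\sum_{\gamma,\gamma'}e^{\ii(\alpha\theta_\gamma+\alpha'\theta_{\gamma'})}\,E_{\gamma\gamma'},
\end{equation}
where
\[
E_{\gamma\gamma'}:=\alpha\alpha'\int_0^{\ell_\gamma}\!\!\int_0^{\ell_{\gamma'}}\Psi_\omega(u,u')\sin\big(\alpha(\ell_\gamma-u)\big)\sin\big(\alpha'(\ell_{\gamma'}-u')\big)\,du'\,du .
\]
The function $\Psi_\omega$ vanishes for $u=0$ and for $u'=0$. Integrating by parts in each variable we obtain
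\[
E_{\gamma\gamma'}=\int_0^{\ell_\gamma}\!\!\int_0^{\ell_{\gamma'}}\partial_u\partial_{u'}\Psi_\omega\,\big(1-\cos\alpha(\ell_\gamma-u)\big)\big(1-\cos\alpha'(\ell_{\gamma'}-u')\big)\,du'\,du .
\]
For bounded $\omega$ this is at most a constant times $\ell_\gamma\ell_{\gamma'}$ in modulus, which is summable over all pairs. For a fixed pair, the terms containing a cosine tend to zero as $|\alpha|,|\alpha'|\to\infty$, uniformly for bounded $\omega$, by one more integration by parts. The remaining term equals $\Psi_\omega(\ell_\gamma,\ell_{\gamma'})$. By dominated convergence we may thus replace $E_{\gamma\gamma'}$ in \eqref{eq:coeff} by $\Psi_\omega(\ell_\gamma,\ell_{\gamma'})$, with an error tending to zero. Since $\alpha\theta_\gamma+\alpha'\theta_{\gamma'}=\alpha(\theta_\gamma-\theta_{\gamma'})+\omega\theta_{\gamma'}$, the lemma holds with
\[
m_{\gamma\gamma'}:=\Psi_0(\ell_\gamma,\ell_{\gamma'}),\qquad y_{\gamma\gamma'}:=\theta_{\gamma'}-\ln v(\ell_\gamma,\ell_{\gamma'}).\qedhere
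\]
\end{proof}

For the interlocking grids no such computation is needed. We arrange that the rescaled overlap function has isolated peaks, and then use that it is nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
In Example~\ref{ex:grid} take $b:=(M^d+2+\eta^D)^{1/D}$, so that $\sum_ir_i^D=1$. Since $\beta<D<d$, we can fix $M$ so large that
\[
b\ge10M\qquad\text{and}\qquad A:=(M-1)^d\,b^{-\beta}>1
\]
for all $\eta\in(0,1]$. For $\eta=1$ the system is lattice. The ratio $\ln\eta/\ln b$ is a continuous non-constant function of $\eta$, so it is irrational for some $\eta$, and then the system is non-lattice. Fix either value of $\eta$.

Put $w_n:=c_1\cdots c_n\,b^{-n\beta}$ and $w_0:=1$. The digit $m_n=1$ multiplies $w_{n-1}$ by $A>1$, and the digit $m_n=M-1$ multiplies it by $b^{-\beta}<1$. We choose the digits in stages $j=1,2,\dots$. Stage $j$ consists of $j$ digits $M-1$, followed by the least number of digits $1$, possibly none, after which $w_n\ge1$. Let $n_j$ be the index at which stage $j$ ends. Then $w_n<A$ for all $n$, and $w_{n_j}\ge1$. The number of digits $1$ in stage $j$ tends to infinity with $j$. With $c:=\min\{\ln A,\beta\ln b\}>0$ we therefore have, for each fixed $k\in\Z$,
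\begin{equation}\label{eq:peak}
w_{n_j+k}\le A\,e^{-c|k|}\qquad\text{for all large }j .
\end{equation}

Let $\varphi(t):=e^{(d-\beta)t}R(e^{-t})$ for $t\ge0$, so that $Z(s)=\Lambda\varphi(s-\beta)$. By \eqref{eq:gridR},
\[
\varphi(t)\asymp w_n\qquad\text{for }n\ln b<t-\ln(2b)\le(n+1)\ln b .
\]
Thus $\varphi$ is bounded, $Z$ is holomorphic for $\re s>\beta$, and by \eqref{eq:functional} $\zeta_F$ is meromorphic there.

Put $t_j:=\ln(2b)+n_j\ln b$, and let $\varphi_*$ be a weak$^*$ limit of a subsequence of the functions $\varphi(t_j+\cdot)$. Then $\varphi_*\ge0$, and $\varphi_*$ is bounded below by a positive constant on $(0,\ln b)$. By \eqref{eq:peak} it decays exponentially in both directions. According to (F), its Fourier transform vanishes on no interval. By Lemma~\ref{lem:laplace}(b), $\Lambda\varphi$ extends across no segment of the imaginary axis. Hence $\re s=\beta$ is a natural boundary of $Z$, and so of $\zeta_F$.
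\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:boundary}, $Z$ is holomorphic for $\re s>D-\delta$. The continuation and the location of the poles follow from \eqref{eq:functional} and \eqref{eq:twozetas}. If $\re s=D$ and $\sum_ir_i^s=1$, then $r_i^s=r_i^D$ for all $i$. The derivative of $1-\sum_ir_i^s$ at such a point is $\sum_ir_i^D|\ln r_i|>0$, so all poles on the line $\re s=D$ are simple.

We have $\tz_F(s)=\Lambda W(s-D)$. By \eqref{eq:gatz}, the residue of $\tz_F$ at $D+\ii\omega$ equals
\[
\lim_{x\downarrow0}x\,\Lambda W(x+\ii\omega)=\lim_{L\to\infty}\frac1L\int_0^LG(t)e^{-\ii\omega t}\,dt .
\]
For $\omega=0$ this is positive, which completes the proof of (I). It vanishes for all $\omega\ne0$ if and only if the continuous periodic function $G$ is constant. By \eqref{eq:gatz}, this is equivalent to the Minkowski measurability of $F$.
\end{proof}

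\begin{rem}
The continuation in Theorem~\ref{thm:general}(I) carries over to the mean parallel volume of the random code tree fractals of \cite{RWZ25} with the uniform strong open set condition. Back path independence is exactly what is needed to take expectations in the renewal equation. This gives \eqref{eq:functional} for $\mathbb E\,\tz_F$, with the factor $1-\mathbb E\sum_ir_i^s$ on the left, and \cite[Lemma~6.1]{RWZ25} takes the place of Proposition~\ref{prop:boundary}. Deterministic systems belong to that model, so Theorem~\ref{thm:range} shows that the exponent $\delta$ in that lemma cannot be bounded below in terms of $d$ and $D$ either.
\end{rem}

\begin{thebibliography}{RWZ25}

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[BS11]{BS11} J.~Breuer and B.~Simon, Natural boundaries and spectral theory, \emph{Adv. Math.} \textbf{226} (2011), 4902--4920.

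\bibitem[Ga00]{Ga00} D.~Gatzouras, Lacunarity of self-similar and stochastically self-similar sets, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 1953--1983.

\bibitem[He22]{He22} E.~Hecke, \"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{1} (1922), 54--76.

\bibitem[Ho25]{Ho25} W.~Hoffer, Tube formulae for generalized von Koch fractals through scaling functional equations, \emph{J. Fractal Geom.} \textbf{12} (2025).

\bibitem[KP91]{KP91} R.~Kenyon and Y.~Peres, Intersecting random translates of invariant Cantor sets, \emph{Invent. Math.} \textbf{104} (1991), 601--629.

\bibitem[Kn51]{Kn51} M.~Kneser, \"Uber den Rand von Parallelk\"orpern, \emph{Math. Nachr.} \textbf{5} (1951), 241--251.

\bibitem[Lal88]{La88} S.~P.~Lalley, The packing and covering functions of some self-similar fractals, \emph{Indiana Univ. Math. J.} \textbf{37} (1988), 699--710.

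\bibitem[Lap18]{La18} M.~L.~Lapidus, An overview of complex fractal dimensions: from fractal strings to fractal drums, and back, arXiv:1803.10399.

\bibitem[LvF13]{LvF13} M.~L.~Lapidus and M.~van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem[LP06]{LP06} M.~L.~Lapidus and E.~P.~J.~Pearse, A tube formula for the Koch snowflake curve, with applications to complex dimensions, \emph{J. London Math. Soc. (2)} \textbf{74} (2006), 397--414.

\bibitem[LP10]{LP10} M.~L.~Lapidus and E.~P.~J.~Pearse, Tube formulas and complex dimensions of self-similar tilings, \emph{Acta Appl. Math.} \textbf{112} (2010), 91--136.

\bibitem[LPW11]{LPW11} M.~L.~Lapidus, E.~P.~J.~Pearse and S.~Winter, Pointwise tube formulas for fractal sprays and self-similar tilings with arbitrary generators, \emph{Adv. Math.} \textbf{227} (2011), 1349--1398.

\bibitem[LR\v Z17]{LRZ17} M.~L.~Lapidus, G.~Radunovi\'c and D.~\v Zubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums: Higher-Dimensional Theory of Complex Dimensions}, Springer, 2017.

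\bibitem[LR\v Z19]{LRZ19} M.~L.~Lapidus, G.~Radunovi\'c and D.~\v Zubrini\'c, Essential singularities of fractal zeta functions, arXiv:1908.07845.

\bibitem[RWZ25]{RWZ25} J.~Rataj, S.~Winter and M.~Z\"ahle, Mean Minkowski content and mean fractal curvatures of random self-similar code tree fractals, arXiv:2505.04801.

\bibitem[Sc94]{Sc94} A.~Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.

\end{thebibliography}

\end{document}
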